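\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\DR}{\mathrm{DR}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\kk}{\mathbf k}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\hh}{\mathfrak h}
\newcommand{\DMR}{\mathsf{DMR}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\Mor}{\mathsf{Mor}}
\newcommand{\Iso}{\mathsf{Iso}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
{\theoremstyle{definition} \newtheorem{rem}[thm]{Remark}}
{\theoremstyle{definition} \newtheorem{defn}[thm]{Definition}}
\numberwithin{equation}{subsection}


\begin{document}
\baselineskip 16pt

\title[An intrinsic description of the double shuffle bitorsor]{An intrinsic description of the\\ double shuffle bitorsor}
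\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enriquez and Furusho describe the double shuffle bitorsor and its Betti group as stabilizers inside a twisted Magnus group. We show that the ambient group can be dispensed with. Over any commutative $\QQ$-algebra, every continuous linear surjection which respects the harmonic coproducts, and respects the shuffle coproduct up to a power series in $e_1$, comes from the double shuffle bitorsor, up to a one-parameter group. No compatibility with concatenation or with the filtration is assumed. We also find all the endomorphisms of Hoffman's algebra of words with its two products, over a field of characteristic zero.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section*{Introduction}

Let $\hat\M$ be the quotient of $\kk\langle\langle e_0,e_1\rangle\rangle$ by the left ideal generated by $e_0$. It has a de Rham and a Betti harmonic coproduct (\cite{Rac,EF1}), and the twisted Magnus group acts on it by substitutions of variables. The main theorem of \cite{EF3} (\S3.7 there) finds, inside that group, the groups acting on the right on the double shuffle torsor and on two stabilizer torsors. It also proves the inclusions
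$$
\mathsf{GT}(\kk)^{\mathrm{op}}\subset\DMR^\B(\kk)\subset\Stab(\hat\Delta^{\M,\B})(\kk)\subset\Stab(\hat\Delta^{\W,\B})(\kk),
$$
the first of which is the Betti form of the theorem of \cite{Fur}.

The last inclusion has since been shown to be an equality (\cite{EF4}). The double shuffle group is now known to preserve inertia at infinity (\cite{Sch,EF5,Ren}), and its equations have been related to the convolution of perverse sheaves (\cite{Ma}). The descriptions of this group as a stabilizer of harmonic coproducts in \cite{EF0,EF2,EF3,EF4} all prescribe the form of the transformations in advance. For instance, \cite{EF3}, \S3.9, presents the stabilizer bitorsor as a fibered product, one factor of which is the twisted Magnus bitorsor.

The aim of this paper is to remove this hypothesis. We keep from the free algebra only the shuffle coproduct which it induces on $\hat\M$, and the operator $e_1$, which is needed to express regularization. We consider \emph{all} the continuous linear maps $\sigma:\hat\M\to\hat\M$ which intertwine two of the harmonic coproducts, and whose product by some power series in $e_1$ with constant term $1$ preserves the shuffle coproduct. We prove that if $\sigma$ is surjective, or merely if one of its matrix coefficients is invertible, then $\sigma$ comes from the stabilizer bitorsor. After a normalization in degree one, the three sets of maps so obtained are exactly
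$$
\DMR^\DR(\kk),\qquad\DMR^{\DR,\B}(\kk),\qquad\DMR^\B(\kk),
$$
and the bitorsor structure of \cite{EF3} is the composition of maps (Theorem \ref{thm:main}). Thus the form of the substitution, the $\Gamma$-factor, the quadratic conditions and the preservation of the filtration all follow from the compatibility with the coproducts.

In dual terms, this computes the automorphism group of Hoffman's algebra of words equipped only with its shuffle and harmonic products. Over a field, we find all of its endomorphisms as well (Theorem \ref{thm:end}). We do not decide whether the inclusion $\mathsf{GT}(\kk)^{\mathrm{op}}\subset\DMR^\B(\kk)$ is an equality. As far as we know, this is still open after the proof of the Deligne--Drinfeld conjecture (\cite{OAI,Wi}).

For each of its two products, Hoffman's algebra is a polynomial algebra in infinitely many variables. Even with both products it needs infinitely many generators, and their number in each degree is not known. The proof therefore needs a relation which ties an unknown generator to the generator of degree one. It is supplied, in dual form, by Proposition \ref{prop:key}. The starting point there is the comparison of the shuffle and harmonic antipodes, which we borrow from Ren (\cite{Ren}) and extend to elements that are not primitive. The image of the generator of degree one is then controlled by a quartic identity, which lifts the relation $2\zeta(2)^2=5\zeta(4)$.

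In \S\ref{sect:1}, we recall the results that we use and define the sets of maps to be classified. \S\ref{sect:2} contains the argument on antipodes. In \S\ref{sect:3}, we prove two rigidity statements for algebras with two products. The main theorem is proved in \S\ref{sect:4}, and \S\ref{sect:5} deals with endomorphisms.

\subsubsection*{Notation}
We fix a commutative $\QQ$-algebra $\kk$. Left multiplication by $a$ is denoted $\ell_a$. The coefficient of a word $w$ in $e_0,e_1$ in a series $g$ is $(g|w)$. For a coproduct $\Delta$, we set $\Delta'(a):=\Delta(a)-a\otimes1-1\otimes a$.

\section{Coproducts and the double shuffle bitorsor}\label{sect:1}

We introduce three coproducts on $\hat\M$ in \S\ref{sect:11}, recall the double shuffle bitorsor in \S\ref{sect:12}, and define in \S\ref{sect:13} the maps compatible with the coproducts.

\subsection{Three coproducts on $\hat\M$}\label{sect:11}

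Let $\hat\V:=\kk\langle\langle e_0,e_1\rangle\rangle$ be the topological Hopf algebra in which $e_0,e_1$ are primitive, and let $\mathcal G(\hat\V)$ be its set of group-like elements. We identify $\hat\V$ with its Betti version by $X_i=\exp(e_i)$; this is the isomorphism $\mathrm{iso}^\V$ of \cite{EF3}, \S2.3. Set
$$
x:=e_0,\qquad y:=-e_1,\qquad y_n:=x^{n-1}y\quad(n\geq1),
$$
$$
\hat\W:=\kk\oplus\hat\V y,\qquad\hat\M:=\hat\V/\hat\V x .
$$
The class of $1$ in $\hat\M$ is denoted $1$, and we identify $\hat\W$ with $\hat\M$ by $w\mapsto w\cdot1$. The topology of $\hat\M$ is defined by the submodules $F^n\hat\M$ of series with no term of degree $<n$.

Since $x$ is primitive, $\hat\V x$ is a coideal. The coproduct of $\hat\V$ therefore induces the \emph{shuffle coproduct} $\Delta_{\sh}$ of $\hat\M$.

The \emph{harmonic coproducts} $\Delta^\DR$ and $\Delta^\B$ of \cite{EF1} are continuous algebra morphisms $\hat\W\to\hat\W^{\hat\otimes2}$. The first one makes the series $1+\sum_{n\geq1}y_nt^n$ group-like. The second one makes $X_1$ and $(1-tX_0)^{-1}(1-tX_0X_1)$ group-like. We view them as coproducts on $\hat\M$; they are denoted $\hat\Delta^{\M,\DR}$ and $\hat\Delta^{\M,\B}$ in \cite{EF3}.

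For each of these three coproducts, $1$ is group-like, the counit is the constant term, and $\ell_y$ is a coderivation. In particular, $\ell_{\exp(cy)}$ preserves all three for any $c\in\kk$.

\subsection{The double shuffle bitorsor}\label{sect:12}

Set $\mathsf G(\kk):=\kk^\times\times\mathcal G(\hat\V)$. For $(\mu,g)\in\mathsf G(\kk)$, let $a_{(\mu,g)}$ be the automorphism $e_0\mapsto\mu ge_0g^{-1}$, $e_1\mapsto\mu e_1$ of $\hat\V$. The twisted Magnus group is $\mathsf G(\kk)$ with the product $(\mu,g)\circledast(\mu',g'):=(\mu\mu',a_{(\mu,g)}(g')g)$. Set
$$
\Gamma_g(t):=\exp\Big(\sum_{n\geq1}(-1)^{n-1}(g|e_0^{n-1}e_1)\frac{t^n}n\Big),\qquad
\rho(\mu,g)(v\cdot1):=\Gamma_g(y)^{-1}a_{(\mu,g)}(v)\,g\cdot1
$$
for $v\in\hat\V$. Then $\rho$ is an action of $\mathsf G(\kk)$ on $\hat\M$ by filtered automorphisms. Under our identification, it gives the de Rham action, the Betti action and the comparison isomorphisms of \cite{EF3}, \S\S2.2 and 2.4.

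In what follows, $(\omega',\omega)$ is one of the pairs $(\DR,\DR)$, $(\DR,\B)$, $(\B,\B)$. Let $\Stab^{\omega',\omega}(\kk)$ be the set of $(\mu,g)\in\mathsf G(\kk)$ such that
$$
\Delta^{\omega'}\circ\rho(\mu,g)=\rho(\mu,g)^{\otimes2}\circ\Delta^\omega .
$$
So $\Stab^{\B,\B}(\kk)$ is the group $\Stab(\hat\Delta^{\M,\B})(\kk)$.

The set $\DMR^{\DR,\B}(\kk)$ (resp. $\DMR^\DR(\kk)$) consists of the $(\mu,g)\in\mathsf G(\kk)$ such that $\Gamma_g(y)^{-1}g\cdot1$ is group-like for $\Delta^\DR$ and
$$
(g|e_0)=(g|e_1)=0,\qquad(g|e_0e_1)=\mu^2/24\quad(\text{resp. }(g|e_0e_1)=0).
$$
The set $\DMR^\B(\kk)$ consists of the $(\mu,g)\in\Stab^{\B,\B}(\kk)$ such that $(g|e_0)=(g|e_1)=0$ and $\mu^2=1+24(g|e_0e_1)$. We write $\DMR^{\omega,\omega}:=\DMR^\omega$. We will use the following known results.

\begin{thm}\label{thm:known}
(a) (\cite{EF2}, Theorem 3.1, based on \cite{Rac,EF0}) One has $\DMR^{\omega',\omega}(\kk)\subset\Stab^{\omega',\omega}(\kk)$.

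(b) (\cite{Dr}, \S5, and \cite{Fur,EF2}) The set $\DMR^{\DR,\B}(\kk)$ contains an element of the form $(1,\Phi)$.

(c) (\cite{EF3}, \S\S3.4 and 3.7) $\DMR^\DR(\kk)$ and $\DMR^\B(\kk)$ are subgroups of $\mathsf G(\kk)$. They act freely and transitively on $\DMR^{\DR,\B}(\kk)$, by left and right multiplication respectively.
\end{thm}

We fix $\Phi$ as in (b).

\subsection{Maps compatible with the coproducts}\label{sect:13}

\begin{defn}\label{def:Mor}
$\Mor^{\omega',\omega}(\kk)$ is the set of continuous $\kk$-linear maps $\sigma:\hat\M\to\hat\M$ which preserve the counit and satisfy:

(i) $\Delta^{\omega'}\circ\sigma=\sigma^{\otimes2}\circ\Delta^\omega$;

(ii) for some $\gamma\in1+t\kk[[t]]$, the map $\ell_{\gamma(y)}\circ\sigma$ is an endomorphism of the coalgebra $(\hat\M,\Delta_{\sh})$.

Such a series $\gamma$ is called a \emph{twist} of $\sigma$. We denote by $\lambda(\sigma)\in\kk$ the coefficient of $y$ in $\sigma(y)$.
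\end{defn}

The product of a twist by $\exp(ct)$ is again a twist. So each $\sigma$ has a twist in $1+t^2\kk[[t]]$.

\begin{lem}\label{lem:easy}
If $(\mu,g)\in\Stab^{\omega',\omega}(\kk)$, then $\rho(\mu,g)$ is a bijective element of $\Mor^{\omega',\omega}(\kk)$, with twist $\Gamma_g$, and $\lambda(\rho(\mu,g))=\mu$.
\end{lem}

\begin{proof}
Since $a_{(\mu,g)}$ is a Hopf algebra automorphism and $g$ is group-like, the map $v\mapsto a_{(\mu,g)}(v)g$ is a coalgebra automorphism of $\hat\V$. It induces $\ell_{\Gamma_g(y)}\circ\rho(\mu,g)$ on $\hat\M$, which proves (ii). The rest follows from the definitions.
\end{proof}

\section{Elements which are primitive for two coproducts}\label{sect:2}

In \S\ref{sect:21}, we describe the primitive and group-like elements for $\Delta_{\sh}$. We express the harmonic antipode axiom as a congruence in \S\ref{sect:22}, and derive from it an obstruction in \S\ref{sect:23}.

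We denote by $\V=\QQ\langle x,y\rangle$, $\W$, $\M$ the graded versions over $\QQ$ of $\hat\V$, $\hat\W$, $\hat\M$. Let $\pi:\V\to\W=\M$ be the projection with kernel $\V x$. From now on, we also write $\Delta_*$ for $\Delta^\DR$.

\subsection{The spaces $\mathfrak l$ and $\mathfrak p$}\label{sect:21}

Let $\mathfrak l$ be the ideal generated by $y$ in the free Lie algebra on $x,y$. It is the sum of $\QQ y$ and of the space $\mathfrak l_{\geq2}$ of all Lie polynomials with no linear term.

\begin{lem}\label{lem:prim}
(a) $\pi$ is a bijection from $\mathfrak l$ to the space of primitive elements of $(\M,\Delta_{\sh})$.

(b) Any group-like element of $(\hat\M,\Delta_{\sh})$ is equal to $g\cdot1$ for a unique $g\in\mathcal G(\hat\V)$ such that $(g|e_0)=0$.
\end{lem}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, $\V=U(\mathfrak l)\oplus\V x$. So $\pi:U(\mathfrak l)\to(\M,\Delta_{\sh})$ is an isomorphism of graded coalgebras. This gives (a). It also gives (b), because an element $g\in\mathcal G(\hat\V)$ lies in the completion of $U(\mathfrak l)\otimes\kk$ iff $(g|e_0)=0$.
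\end{proof}

\begin{defn}
$\mathfrak p$ is the graded subspace of all $\alpha\in\mathfrak l$ such that $\pi\alpha$ is primitive for $\Delta_*$.
\end{defn}

So $\pi(\mathfrak p)$ is the space of elements of $\M$ which are primitive for both $\Delta_{\sh}$ and $\Delta_*$. We will need no information on its dimension.

\subsection{The harmonic antipode}\label{sect:22}

Set $z:=x-y$. Let $\Theta$ be the automorphism of $\V$ given by $x\mapsto-z$, $y\mapsto y$; it is an involution. Let $S$ be the antipode of $\V$ and $S_*$ be that of $(\W,\Delta_*)$. Then $\Theta S$ is the antiautomorphism $x\mapsto z$, $y\mapsto-y$.

\begin{lem}[cf. \cite{Ren}, \S2.1]\label{lem:antipode}
For $w\in\W$, one has $yS_*(w)=\Theta S(w)\,y$.
\end{lem}

\begin{proof}
The group-like series $1+\sum_ny_nt^n$ is equal to $(1-tx)^{-1}(1-tz)$. Its inverse is $1-t(1-tz)^{-1}y$, so $S_*(y_n)=-z^{n-1}y$. This proves the identity for $w=y_n$. As $S_*$ and $\Theta S$ are antimultiplicative, the elements which satisfy the identity form a subalgebra.
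\end{proof}

Set $J:=\V x+z\V$, and write $\equiv$ for congruence modulo $J$. Note that $y\equiv0$. Since $x$ and $z$ are primitive, $J$ is a coideal of $\V$, and $\V/J$ is a graded coalgebra.

\begin{lem}\label{lem:inj}
The map $\mathfrak l_{\geq2}\to\V/J$ is injective.
\end{lem}

\begin{proof}
Use $x<z$ as an alphabet. Then $J$ is spanned by the words which end with $x$ or begin with $z$. The smallest word of a nonzero homogeneous Lie polynomial is a Lyndon word (\cite{Reu}, \S5.1). In degree $\geq2$, such a word begins with $x$ and ends with $z$.
\end{proof}

\begin{lem}\label{lem:cong}
(a) If $f,\alpha_i,\beta_i\in\mathfrak l$ satisfy $\Delta'_*(\pi f)=\sum_i\pi\alpha_i\otimes\pi\beta_i$, then
\begin{equation}\label{eq:cong}
(1+\Theta)[x,f]\equiv yf-\Theta(f)y\equiv\sum_i\Theta(\alpha_i)\,y\,\beta_i .
\end{equation}

(b) If $\alpha\in\mathfrak p$, then $\Theta[x,\alpha]=-[x,\alpha]$ and $\Theta(\alpha)y\equiv y\alpha\equiv[x,\alpha]$.

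(c) The map $1+\Theta$ is injective on $\mathfrak p\cap\mathfrak l_{\geq2}$.
\end{lem}

\begin{proof}
(a) As $y=x-z$, one has $yf\equiv xf\equiv[x,f]$ and $-\Theta(f)y\equiv\Theta(f)z\equiv[\Theta f,z]=\Theta[x,f]$. This is the first congruence.

For $\alpha\in\mathfrak l$, one has $\pi\alpha\in\alpha+\V x$ and $S\alpha=-\alpha$. Hence $\Theta S(\pi\alpha)\in-\Theta\alpha+z\V$, and Lemma \ref{lem:antipode} gives
$$
yS_*(\pi\alpha)\in-\Theta(\alpha)y+z\V .
$$
The antipode axiom reads $\pi f+S_*(\pi f)+\sum_iS_*(\pi\alpha_i)\pi\beta_i=0$. Multiplying it on the left by $y$ and reducing modulo $J$, one gets the second congruence.

(b) Apply (a) to $f=\alpha$, with an empty sum. The element $(1+\Theta)[x,\alpha]$ of $\mathfrak l_{\geq2}$ lies in $J$, so it is zero by Lemma \ref{lem:inj}. Moreover $\Theta(\alpha)y\equiv y\alpha$, and we saw that $y\alpha\equiv[x,\alpha]$.

(c) If $\Theta\alpha=-\alpha$, then $\Theta[x,\alpha]=[z,\alpha]$, so $[x+z,\alpha]=0$ by (b). The centralizer of $x+z$ in the free Lie algebra is $\QQ(x+z)$, therefore $\alpha=0$.
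\end{proof}

The first identity of (b) is a case of the theorem of \cite{Sch,Ren}. What we need is the right-hand side of \eqref{eq:cong}.

\subsection{An obstruction}\label{sect:23}

\begin{prop}\label{prop:key}
Let $A$ be a $\QQ$-vector space and let $m\in\M\otimes A$ be homogeneous of degree $\geq3$. If
$$
\Delta'_{\sh}(m)=0\qquad\text{and}\qquad\Delta'_*(m)\in\pi(\mathfrak p)\otimes\pi(\mathfrak p)\otimes A,
$$
then $\Delta'_*(m)=0$.
\end{prop}

\begin{proof}
Choosing a basis of $A$, one may assume $A=\QQ$. By Lemma \ref{lem:prim}, $m=\pi f$ with $f\in\mathfrak l$. Write $\Delta'_*(m)=\pi^{\otimes2}(T)$, where $T=\sum_i\alpha_i\otimes\beta_i$ and the $\alpha_i,\beta_i\in\mathfrak p$ are homogeneous. The tensor $T$ is symmetric because $\Delta_*$ is cocommutative.

The left-hand side of \eqref{eq:cong} is a Lie polynomial. So the class of the right-hand side is primitive in $\V/J$. For primitive elements $a,b,c$ of $\V$, one has
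$$
\Delta'(abc)=ab\odot c+bc\odot a+ac\odot b,\qquad\text{where }v\odot w:=v\otimes w+w\otimes v .
$$
Take $(a,b,c)=(\Theta\alpha_i,y,\beta_i)$. Using $y\equiv0$ and Lemma \ref{lem:cong}, (b), one finds that $\sum_i([x,\alpha_i]\odot\beta_i+[x,\beta_i]\odot\Theta\alpha_i)$ vanishes in $(\V/J)^{\otimes2}$. By the symmetry of $T$, this means that
$$
\sum_i[x,\alpha_i]\odot(1+\Theta)\beta_i=0\quad\text{in }(\V/J)^{\otimes2}.
$$
The terms where $\beta_i$ has degree $1$ are zero, as $y\equiv0$. The sum of the other terms belongs to $\mathfrak l_{\geq2}^{\otimes2}$, and it vanishes in that space by Lemma \ref{lem:inj}.

Now $[x,\alpha_i]$ is odd for $\Theta$, whereas $(1+\Theta)\beta_i$ is even. The component which is odd in the first factor and even in the second one is therefore
$$
\sum_{i\,:\,\deg\beta_i\geq2}[x,\alpha_i]\otimes(1+\Theta)\beta_i=0 .
$$
The map $[x,-]$ is injective on $\mathfrak l$. Together with Lemma \ref{lem:cong}, (c), this implies $T\in\mathfrak p\otimes\QQ y$. By symmetry $T\in\QQ y\otimes\QQ y$. As $T$ has degree $\geq3$, it is zero.
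\end{proof}

\section{Rigidity of algebras with two products}\label{sect:3}

We pass to the dual side in \S\ref{sect:31}, and draw some consequences of the realization by harmonic sums in \S\ref{sect:32}. A quartic equation is studied in \S\ref{sect:33}. In \S\ref{sect:34}, we find the image of $y_1$ by a morphism, and prove that a morphism is determined by this image and by one linear form.

\subsection{The double algebras $\hh^\gamma$}\label{sect:31}

We call \emph{double algebra} a $\kk$-module with two commutative and associative $\kk$-bilinear products having the same unit. A \emph{morphism} of double algebras is a $\kk$-linear map which preserves the unit and both products.

Let $\hh=\bigoplus_n\hh_n$ be the graded dual of $\M$, and $\hh_\kk:=\hh\otimes\kk$. The words in $y_1,y_2,\ldots$ form a basis of $\M$, and we denote the dual basis of $\hh$ by the same words. The transposes of $\Delta_{\sh}$ and $\Delta_*$ are the shuffle product $\sh$ of words in $x,y$ and the harmonic product $*$. So $(\hh,\sh,*)$ is the double algebra denoted $\mathfrak H^1$ in \cite{Ho}.

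One has $\hat\M=\mathrm{Hom}_\kk(\hh_\kk,\kk)$, and $\hh_\kk$ is the continuous dual of $\hat\M$; the pairing is written $\langle\ ,\ \rangle$. Transposition is thus a bijection from the continuous linear endomorphisms of $\hat\M$ to all the linear endomorphisms of $\hh_\kk$.

Let $D$ be the transpose of $\ell_y$. It removes the first letter of a word which begins with $y$, and kills the other words. It is a derivation for both products.

\begin{defn}
For $\gamma\in1+t^2\kk[[t]]$, $\hh^\gamma$ is the double algebra $(\hh_\kk,\sh_\gamma,*)$, where
$$
a\sh_\gamma b:=\gamma(D)\big(\gamma(D)^{-1}a\sh\gamma(D)^{-1}b\big).
$$
We define $b_j(\gamma)\in\kk$ by $\log\gamma=\sum_{j\geq2}(-1)^{j-1}b_j(\gamma)t^j/j$.
\end{defn}

Operators of the type $\gamma(D)$ are those which compare the two regularizations in \cite{IKZ}. Since $\gamma$ has no linear term, one has
\begin{equation}\label{eq:lower}
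\deg(a\sh_\gamma b-a\sh b)\leq\deg a+\deg b-2 ,
\end{equation}
where $\deg$ is the largest degree of a nonzero homogeneous component.

\subsection{Harmonic sums}\label{sect:32}

For $N\geq0$, define $H_N:\hh_\kk\to\kk$ and $\mathrm{Li}:\hh_\kk\to\kk[[q]]$ by
$$
H_N(y_{k_1}\cdots y_{k_r}):=\sum_{N\geq n_1>\cdots>n_r\geq1}\frac1{n_1^{k_1}\cdots n_r^{k_r}},\qquad
\mathrm{Li}(a):=(1-q)\sum_{N\geq0}H_N(a)q^N ,
$$
with $H_N(1):=1$. It is classical that $H_N$ is multiplicative for $*$ (\cite{Ho}), and that $\mathrm{Li}$ is multiplicative for $\sh$ and injective (\cite{MPH}). Injectivity over $\kk$ follows from injectivity over $\QQ$, by the choice of a $\QQ$-basis of $\kk$.

Let $\mathrm{ord}(a)$ be the least $N$ such that $H_N(a)\neq0$. It is the $q$-adic valuation of $\mathrm{Li}(a)$, so it is finite for $a\neq0$, and
\begin{equation}\label{eq:ord}
\mathrm{ord}(a\sh b)\geq\mathrm{ord}(a)+\mathrm{ord}(b).
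\end{equation}
One has $\mathrm{ord}(a)\geq1$ iff $a$ has no constant term.

Let $Y(t):=\sum_{j\geq0}y_1^jt^j$, where the powers are taken for concatenation. Then
\begin{equation}\label{eq:Y}
DY(t)=tY(t),\qquad Y(t)=\exp_{\sh}(ty_1)=\exp_*\Big(\sum_{j\geq1}(-1)^{j-1}y_j\frac{t^j}j\Big).
\end{equation}
The last equality is Newton's formula: $H_N(y_1^j)$ and $H_N(y_j)$ are the elementary symmetric functions and the power sums of $1,1/2,\ldots,1/N$.

\begin{lem}\label{lem:const}
If $\gamma\in1+t^2\kk[[t]]$ and $u\in\hh_\kk$ satisfy $y_1*u=y_1\sh_\gamma u$, then $u\in\kk$.
\end{lem}

\begin{proof}
Otherwise the component $v$ of highest degree of $u$ has order $N\geq1$. It satisfies $y_1*v=y_1\sh v$ by \eqref{eq:lower}. But $H_N(y_1\sh v)=0$ by \eqref{eq:ord}, while $H_N(y_1*v)=(1+\cdots+1/N)H_N(v)\neq0$.
\end{proof}

The next lemma is the familiar fact that the $\Gamma$-factor is forced by Newton's formula.

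\begin{lem}\label{lem:Gamma}
Let $\gamma\in1+t^2\kk[[t]]$ and let $g\in\mathcal G(\hat\V)$ satisfy $(g|e_0)=(g|e_1)=0$. If $m:=\gamma(y)^{-1}g\cdot1$ is group-like for $\Delta_*$, then $\gamma=\Gamma_g$. Moreover, $m$ determines $g$.
\end{lem}

\begin{proof}
By \eqref{eq:Y}, $\langle g\cdot1,Y(t)\rangle=1$ and $\langle m,Y(t)\rangle=\gamma(t)^{-1}$. So $m$ determines $\gamma$, hence $g\cdot1$, hence $g$ by Lemma \ref{lem:prim}, (b). Since $\langle m,y_j\rangle=-(g|e_0^{j-1}e_1)$ for $j\geq1$, the last formula of \eqref{eq:Y} gives $\langle m,Y(t)\rangle=\Gamma_g(t)^{-1}$.
\end{proof}

\subsection{A quartic equation}\label{sect:33}

For an element $u$ of a double algebra with products $\sh$ and $*$, define elements $p_j(u)$ and $R(u)$ by
$$
\exp_{\sh}(tu)=\exp_*\Big(\sum_{j\geq1}(-1)^{j-1}p_j(u)\frac{t^j}j\Big),
$$
$$
R(u):=p_2(u)\sh p_2(u)+p_2(u)*p_2(u)+4\,u*p_3(u)-4\,u\sh p_3(u)-5\,p_4(u).
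$$
Set $u^{(j)}:=u^{\sh j}/j!$. With the product $*$ written as juxtaposition, Newton's formulas read
\begin{equation}\label{eq:newton}
\begin{gathered}
p_2=u^2-2u^{(2)},\qquad p_3=u^3-3uu^{(2)}+3u^{(3)},\\
p_4=u^4-4u^2u^{(2)}+4uu^{(3)}+2u^{(2)}u^{(2)}-4u^{(4)} .
\end{gathered}
\end{equation}
The operations $p_j$ and $R$ commute with morphisms. For $c,\lambda\in\kk$ and $j\geq2$, one has
\begin{equation}\label{eq:affine}
p_j(c+\lambda u)=\lambda^jp_j(u),\qquad R(c+\lambda u)=\lambda^4R(u).
\end{equation}
We write $p_j^\gamma,R^\gamma$ for these operations in $\hh^\gamma$, and keep $p_j,R$ for the case $\gamma=1$.

\begin{lem}\label{lem:Ry}
One has $R(y_1)=0$. More generally,
$$
p_2^\gamma(y_1)\in y_2+\kk,\qquad R^\gamma(y_1)\in4b_2(\gamma)y_2+\kk .
$$
\end{lem}

\begin{proof}
By \eqref{eq:Y}, $p_j(y_1)=y_j$. The equality $R(y_1)=0$ then follows from
$$
y_2\sh y_2=2y_2y_2+4y_3y_1,\quad y_2*y_2=2y_2y_2+y_4,\quad y_1*y_3-y_1\sh y_3=y_4-y_2y_2-y_3y_1 .
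$$
The elements $y_1$, $y_2$, $y_3$, $y_2\sh y_2$ and $y_1\sh y_3$ are killed by $D^2$, hence fixed by $\gamma(D)$. So these three formulas also hold with $\sh_\gamma$ in place of $\sh$, and $\exp_{\sh_\gamma}(ty_1)=\gamma(D)Y(t)=\gamma(t)Y(t)$. With $b_j=b_j(\gamma)$, this gives $p_j^\gamma(y_1)=y_j+b_j$ for $j\geq2$, and $R^\gamma(y_1)=4b_2y_2+2b_2^2-5b_4$.
\end{proof}

Let $R':\hh\to\hh$ be the differential of $R$ at $y_1$, so that $R(y_1+\eta v)=\eta R'(v)$ when $\eta^2=0$. It is homogeneous of degree $3$.

\begin{lem}\label{lem:lin}
For $n\geq2$, $R'$ is injective on $\hh_n$.
\end{lem}

\begin{proof}
Let $v\in\hh$ have finite order $N\geq2$, and set $u:=y_1+\eta v$. By \eqref{eq:ord}, $u^{(j)}-y_1^{(j)}$ has order $>N$ for $j\geq2$. By \eqref{eq:newton}, $p_2(u)-y_2$ and $p_3(u)-y_3$ then have order $\geq N$. So $H_N(p_2(u)\sh p_2(u))$ and $H_N(u\sh p_3(u))$ do not depend on $\eta$.

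By \eqref{eq:newton}, the sum of the three other terms of $R(u)$ is the following polynomial for the product $*$:
$$
4u^2u^{(2)}-8uu^{(3)}-6u^{(2)}u^{(2)}+20u^{(4)} .
$$
Let $E_j$ be the $j$th elementary symmetric function of $1,\ldots,1/N$. Then $H_N(u)=E_1+\eta H_N(v)$ and $H_N(u^{(j)})=E_j$ for $j\geq2$. Therefore
$$
H_N(R'(v))=8(E_1E_2-E_3)H_N(v).
$$
As $N\geq2$, one has $E_1E_2>E_3$. So $R'(v)\neq0$.

Now let $w\in\hh_n$ satisfy $R'(w)=0$. Since $R'(y_1)=4R(y_1)=0$, the element $w-H_1(w)y_1$ is killed by $R'$. Its order is $\geq2$, so it is zero by the above. Hence $w=0$.
\end{proof}

\begin{lem}\label{lem:field}
If $\kk$ is a field and $u\in\hh_\kk$ is nonzero and homogeneous of degree $n\geq2$, then $R(u)\neq0$.
\end{lem}

\begin{proof}
Assume $R(u)=0$. For an indeterminate $s$, $\exp(sD)$ is an automorphism of the double algebra $\hh_{\kk[s]}$, so
\begin{equation}\label{eq:flow}
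R(\exp(sD)u)=0 .
\end{equation}
Let $d\leq n$ be the largest integer such that $v:=D^du\neq0$.

\emph{The case $d=n$.} Write $\exp(sD)u=\sum_{j=0}^ns^{n-j}u_j$. Each $u_j$ is nonzero and homogeneous of degree $j$. After rescaling $u$, one may assume $u_1=y_1$. Set $\eta=1/s$. By \eqref{eq:affine} and \eqref{eq:flow}, $R(y_1+\eta u_2+\cdots+\eta^{n-1}u_n)=0$. The coefficient of $\eta$ gives $R'(u_2)=0$, contrary to Lemma \ref{lem:lin}.

\emph{The case $d<n$.} The coefficient of $s^{4d}$ in \eqref{eq:flow} gives $R(v)=0$. As $Dv=0$ and $v$ has positive degree, all the words of $v$ begin with $x$.

The depth of a word is its number of letters $y$. For $r\geq1$, let $C(r,a)$ be the span of the words of depth $<r$ and of the words of depth $r$ which begin with at most $a$ letters $x$. Then
$$
C(r,a)\sh C(r',a')\subset C(r+r',a+a'),\qquad C(r,a)*C(r',a')\subset C(r+r',\max(a,a')).
$$
The second inclusion holds because the terms of maximal depth of a harmonic product are obtained by shuffling the letters $y_k$.

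Let $r$ be the largest depth of a word of $v$, and let $\bar v$ be the part of $v$ of depth $r$. Let $a\geq1$ be the largest number of initial letters $x$ in a word of $\bar v$. Then $v\in C(r,a)$. Any product of four copies of $v$ in which $*$ occurs at least once lies in $C(4r,3a)$. By \eqref{eq:newton}, the remaining terms of $R(v)$ add up to $(1-2+\frac56)v^{\sh4}=-\frac16v^{\sh4}$. Hence $\bar v^{\sh4}\in C(4r,3a)$.

Let $D_x$ be the operator which removes the first letter of a word beginning with $x$, and kills the other words. It is a derivation for $\sh$, and $D_x^{a+1}\bar v=0\neq D_x^a\bar v$. As $4a>3a$, one gets
$$
0=D_x^{4a}(\bar v^{\sh4})=\frac{(4a)!}{(a!)^4}(D_x^a\bar v)^{\sh4}.
$$
This is impossible, since $(\hh_\kk,\sh)$ embeds in the domain $\kk[[q]]$.
\end{proof}

\subsection{Morphisms $\hh^\gamma\to\hh^{\gamma'}$}\label{sect:34}

Let $\gamma,\gamma'\in1+t^2\kk[[t]]$. The morphisms below are not assumed to respect degrees in any way.

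\begin{prop}\label{prop:y1}
Let $\varphi:\hh^\gamma\to\hh^{\gamma'}$ be a morphism. Write $\varphi(y_1)=c+\lambda y_1+v$, where $c,\lambda\in\kk$ and $v$ is a combination of words of degree $\geq2$.

(a) The coefficients of $v$ are nilpotent.

(b) If $\lambda\in\kk^\times$, then $v=0$ and $b_2(\gamma)=\lambda^2b_2(\gamma')$.
\end{prop}

\begin{proof}
Set $u:=\varphi(y_1)$. By Lemma \ref{lem:Ry}, $R^\gamma(y_1)-4b_2(\gamma)p_2^\gamma(y_1)\in\kk$. Applying $\varphi$, one gets
\begin{equation}\label{eq:u}
R^{\gamma'}(u)-4b_2(\gamma)p_2^{\gamma'}(u)\in\kk .
\end{equation}

(a) Suppose that $v$ has a nonzero image over the residue field of some prime ideal of $\kk$. Let $v_n$ be the component of highest degree of this image. By \eqref{eq:lower}, the component of degree $4n$ of \eqref{eq:u} gives $R(v_n)=0$. This contradicts Lemma \ref{lem:field}. So the coefficients of $v$ lie in every prime ideal.

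(b) Let $I$ be the ideal generated by the coefficients of $v$. It is finitely generated, hence nilpotent by (a). Work over $\kk/I^2$, and suppose that $v$ is nonzero there, with highest component $v_n$.

Expand \eqref{eq:u} in powers of $v$. The terms which do not involve $v$ have degree $\leq4$, and those which involve it at least twice vanish. The component of degree $n+3\geq5$ is therefore $\lambda^3R'(v_n)$, and it must be zero. This contradicts Lemma \ref{lem:lin}, since injectivity is preserved by tensor products over $\QQ$. So $I=I^2$, and $I=0$.

Now $u=c+\lambda y_1$. By \eqref{eq:affine} and Lemma \ref{lem:Ry}, the coefficient of $y_2$ in \eqref{eq:u} is $4\lambda^4b_2(\gamma')-4\lambda^2b_2(\gamma)$. It is zero, which proves the last statement.
\end{proof}

\begin{prop}\label{prop:unique}
Let $\varphi,\varphi':\hh^\gamma\to\hh^{\gamma'}$ be morphisms such that $\varphi(y_1)=\varphi'(y_1)=c+\lambda y_1$, with $\lambda\in\kk^\times$. Assume that $\chi\circ\varphi=\chi\circ\varphi'$ for some $\kk$-linear form $\chi$ on $\hh_\kk$ with $\chi(1)=1$. Then $\varphi=\varphi'$.
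\end{prop}

\begin{proof}
Set $u:=c+\lambda y_1$ and $\delta:=\varphi-\varphi'$. View the restriction of $\delta$ to $\hh_j$ as an element $\delta_j$ of $\M_j\otimes_\QQ\hh_\kk$, where $\M_j$ is the part of $\M$ of degree $j$. One has $\delta_0=\delta_1=0$. Let $n\geq2$, and assume that $\delta_j=0$ for $j<n$. We prove that $\delta_n=0$.

Let $a,b\in\hh$ be homogeneous of positive degrees, with $\deg a+\deg b\leq n+1$. By \eqref{eq:lower}, $\delta(a\sh b)=\delta(a\sh_\gamma b)$. If both degrees are $<n$, then $\varphi$ and $\varphi'$ agree on $a$ and on $b$, so
\begin{equation}\label{eq:d0}
\delta(a\sh b)=\delta(a*b)=0 .
\end{equation}
In the remaining case, one of the degrees is $1$ and the other is $n$. For $b\in\hh_n$, one has
\begin{equation}\label{eq:d1}
\delta(y_1\sh b)=u\sh_{\gamma'}\delta(b),\qquad\delta(y_1*b)=u*\delta(b).
\end{equation}

By \eqref{eq:d0}, $\delta_n$ is primitive for both coproducts. So $\delta_n=\sum_im_i\otimes u_i$, where $(m_i)$ is a basis of the part of degree $n$ of $\pi(\mathfrak p)$, and $u_i\in\hh_\kk$. Set $T_i:=y\otimes m_i+m_i\otimes y$. These tensors are linearly independent. Relations \eqref{eq:d0} and \eqref{eq:d1} give
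$$
\Delta'_{\sh}(\delta_{n+1})=\sum_iT_i\otimes(u\sh_{\gamma'}u_i),\qquad\Delta'_*(\delta_{n+1})=\sum_iT_i\otimes(u*u_i).
$$
Since $\ell_y$ is a coderivation for both coproducts, $\Delta'_{\sh}(ym_i)=\Delta'_*(ym_i)=T_i$. The element $m:=\delta_{n+1}-\sum_iym_i\otimes(u\sh_{\gamma'}u_i)$ therefore satisfies
$$
\Delta'_{\sh}(m)=0,\qquad\Delta'_*(m)=\sum_iT_i\otimes\lambda\,(y_1*u_i-y_1\sh_{\gamma'}u_i).
$$
Proposition \ref{prop:key}, applied with $A=\hh_\kk$, shows that $y_1*u_i=y_1\sh_{\gamma'}u_i$ for all $i$. By Lemma \ref{lem:const}, $u_i\in\kk$. Finally $\chi\circ\delta=0$ gives $u_i=\chi(u_i)=0$.
\end{proof}

\section{The double shuffle bitorsor as a bitorsor of isomorphisms}\label{sect:4}

We treat the maps with de Rham target in \S\ref{sect:41}, and prove the main theorem in \S\ref{sect:42}. Its infinitesimal form is given in \S\ref{sect:43}.

\subsection{Maps with de Rham target}\label{sect:41}

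\begin{prop}\label{prop:DR}
Let $\omega\in\{\DR,\B\}$ and let $\sigma\in\Mor^{\DR,\omega}(\kk)$, with twist $\gamma\in1+t^2\kk[[t]]$.

(a) If $\sigma$ is surjective, then $\lambda(\sigma)\in\kk^\times$.

(b) If $\lambda(\sigma)\in\kk^\times$, then $\sigma=\ell_{\exp(cy)}\circ\rho(\mu,g)$ for a unique $c\in\kk$ and a unique $(\mu,g)\in\DMR^{\DR,\omega}(\kk)$. Moreover $\gamma=\Gamma_g$.
\end{prop}

\begin{proof}
Set $(\kappa,\gamma'):=(\mathrm{id},1)$ if $\omega=\DR$, and $(\kappa,\gamma'):=(\rho(1,\Phi),\Gamma_\Phi)$ if $\omega=\B$. Then $b_2(\gamma')$ is $0$ in the first case and $1/24$ in the second one. By Theorem \ref{thm:known}, (a) and Lemma \ref{lem:easy}, $\kappa$ belongs to $\Mor^{\DR,\omega}(\kk)$ and has twist $\gamma'$. It is a filtered automorphism, and induces the identity on $\hat\M/F^2\hat\M$.

Let $\varphi$ be the transpose of $\sigma\kappa^{-1}$. The map $\sigma\kappa^{-1}$ preserves $\Delta_*$, and
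$$
\ell_{\gamma(y)}\sigma\kappa^{-1}\ell_{\gamma'(y)}^{-1}=(\ell_{\gamma(y)}\sigma)(\ell_{\gamma'(y)}\kappa)^{-1}
$$
preserves $\Delta_{\sh}$. So $\varphi$ is multiplicative for $*$, and $\gamma'(D)^{-1}\varphi\gamma(D)$ is multiplicative for $\sh$. In other words, $\varphi$ is a morphism $\hh^\gamma\to\hh^{\gamma'}$.

Write $\varphi(y_1)=c+\lambda y_1+v$ as in Proposition \ref{prop:y1}. One has $\lambda(\sigma)=\langle\kappa(y),\varphi(y_1)\rangle=\lambda+\langle\kappa(y),v\rangle$. The last term is nilpotent, so $\lambda(\sigma)$ is invertible iff $\lambda$ is.

(a) Choose $m\in\hat\M$ with $\sigma\kappa^{-1}(m)=y$. Then $\langle m,1\rangle=0$ and $\langle m,\varphi(y_1)\rangle=1$. So $\lambda\langle m,y_1\rangle=1-\langle m,v\rangle$, which is invertible.

(b) By Proposition \ref{prop:y1}, $v=0$, $\lambda=\lambda(\sigma)$ and $b_2(\gamma)=\lambda^2b_2(\gamma')$. Replacing $\sigma$ by $\ell_{\exp(-cy)}\sigma$, which has the same twist, we may assume $c=0$. Then $\langle\sigma(1),y_1\rangle=\langle\kappa(1),\lambda y_1\rangle=0$.

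The element $\gamma(y)\sigma(1)$ is group-like for $\Delta_{\sh}$. By Lemma \ref{lem:prim}, (b), it is equal to $g\cdot1$, where $g\in\mathcal G(\hat\V)$ and $(g|e_0)=0$. By the above, $(g|e_1)=0$. Since $\sigma(1)=\gamma(y)^{-1}g\cdot1$ is group-like for $\Delta_*$, Lemma \ref{lem:Gamma} gives $\gamma=\Gamma_g$. In particular $(g|e_0e_1)=b_2(\gamma)=\lambda^2b_2(\gamma')$. All this shows that $(\lambda,g)\in\DMR^{\DR,\omega}(\kk)$.

Set $\sigma':=\rho(\lambda,g)$. By Theorem \ref{thm:known}, (a) and Lemma \ref{lem:easy}, it belongs to $\Mor^{\DR,\omega}(\kk)$ and has twist $\gamma$. So the transpose $\varphi'$ of $\sigma'\kappa^{-1}$ is also a morphism $\hh^\gamma\to\hh^{\gamma'}$. The map $\sigma'\kappa^{-1}$ is filtered, and acts on $\hat\M/F^2\hat\M$ by $1\mapsto1$, $y\mapsto\lambda y$. Hence $\varphi'(y_1)=\lambda y_1=\varphi(y_1)$. The equality $\sigma'(1)=\sigma(1)$ means that $\chi\circ\varphi'=\chi\circ\varphi$, where $\chi:=\langle\kappa(1),-\rangle$. By Proposition \ref{prop:unique}, $\varphi=\varphi'$, so $\sigma=\sigma'$.

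For uniqueness, note that in any such decomposition $c=\langle\sigma(1),y_1\rangle$ and $\mu=\lambda(\sigma)$. Then $g$ is determined by $\exp(-cy)\sigma(1)$, by Lemma \ref{lem:Gamma}.
\end{proof}

\subsection{The main theorem}\label{sect:42}

\begin{defn}
$\Iso^{\omega',\omega}(\kk)$ is the set of surjective elements of $\Mor^{\omega',\omega}(\kk)$. Its subset $\Iso_1^{\omega',\omega}(\kk)$ is defined by the condition $\sigma(1)\in1+F^2\hat\M$.
\end{defn}

The twisted Magnus group plays no role in this definition. It is not even clear from it that these sets are stable under composition.

\begin{thm}\label{thm:main}
Let $\kk$ be any commutative $\QQ$-algebra.

(a) For $\sigma\in\Mor^{\omega',\omega}(\kk)$, the following are equivalent:
\begin{enumerate}
\item $\sigma$ is surjective;
\item $\lambda(\sigma)\in\kk^\times$;
\item $\sigma=\ell_{\exp(cy)}\circ\rho(\mu,g)$ for some $c\in\kk$ and $(\mu,g)\in\DMR^{\omega',\omega}(\kk)$.
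\end{enumerate}
When they hold, $c$, $\mu$ and $g$ are unique.

(b) The triple $(\Iso_1^{\DR,\DR}(\kk),\Iso_1^{\DR,\B}(\kk),\Iso_1^{\B,\B}(\kk))$ is a bitorsor for the composition of maps. The map $\rho$ is an isomorphism from $(\DMR^\DR(\kk),\DMR^{\DR,\B}(\kk),\DMR^\B(\kk))$ to this bitorsor.

(c) One has $\Iso^{\omega',\omega}(\kk)=\rho(\Stab^{\omega',\omega}(\kk))$. In particular,
$$
\mathsf{GT}(\kk)^{\mathrm{op}}\subset\DMR^\B(\kk)\simeq\Iso_1^{\B,\B}(\kk)\subset\Iso^{\B,\B}(\kk)=\rho\big(\Stab(\hat\Delta^{\M,\B})(\kk)\big).
$$
\end{thm}

\begin{proof}
(a) Clearly (3) implies (1). If $\omega'=\DR$, the rest is Proposition \ref{prop:DR}.

Let $\sigma\in\Mor^{\B,\B}(\kk)$ have twist $\gamma$, and set $\kappa:=\rho(1,\Phi)$. As $\kappa$ commutes with $\ell_y$, one has
$$
\ell_{\Gamma_\Phi(y)\gamma(y)}\,\kappa\sigma=(\ell_{\Gamma_\Phi(y)}\kappa)(\ell_{\gamma(y)}\sigma).
$$
So $\kappa\sigma\in\Mor^{\DR,\B}(\kk)$. This map is surjective iff $\sigma$ is, and $\lambda(\kappa\sigma)=\lambda(\sigma)$. By Theorem \ref{thm:known}, (c), left multiplication by $(1,\Phi)$ is a bijection $\DMR^\B(\kk)\to\DMR^{\DR,\B}(\kk)$. The decompositions (3) of $\sigma$ therefore correspond bijectively to those of $\kappa\sigma$, and we are back in the first case.

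(b) In (3), one has $\sigma(1)\in1+cy+F^2\hat\M$. So by (a), $\rho$ is a bijection $\DMR^{\omega',\omega}(\kk)\to\Iso_1^{\omega',\omega}(\kk)$. It takes $\circledast$ to composition, and the statement follows from Theorem \ref{thm:known}, (c).

(c) One inclusion is Lemma \ref{lem:easy}. For the other one, note that $\ell_{\exp(cy)}=\rho(1,\exp(cy/2))$. By (a), any element of $\Iso^{\omega',\omega}(\kk)$ is thus the image of an element of $\mathsf G(\kk)$. The latter lies in $\Stab^{\omega',\omega}(\kk)$ by Definition \ref{def:Mor}, (i). The inclusion of $\mathsf{GT}(\kk)^{\mathrm{op}}$ is that of \cite{EF3}, \S3.7.
\end{proof}

\begin{rem}
Condition (ii) of Definition \ref{def:Mor} cannot be dropped. Indeed, $\ell_w$ is bijective and satisfies (i) for any group-like element $w$ of $(\hat\W,\Delta^\DR)$. For $w=\exp(y_2-y^2/2)$, it does not commute with $\ell_y$ up to a scalar, so it is not in the image of $\rho$.

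The twist cannot be dropped either. If $\kk\neq0$, no element of $\Iso^{\DR,\B}(\kk)$ has twist $1$, because Proposition \ref{prop:DR} would give $0=b_2(\Gamma_g)=\mu^2/24$.
\end{rem}

\subsection{Lie algebraic aspects}\label{sect:43}

For $\omega\in\{\DR,\B\}$, let $\mathfrak{dmr}^\omega$ be the kernel of the map $\DMR^\omega(\QQ[\eta]/(\eta^2))\to\DMR^\omega(\QQ)$.

\begin{cor}
Take $\kk=\QQ$. The differential of $\rho$ identifies $\mathfrak{dmr}^\omega$ with the space of all continuous linear endomorphisms $\delta$ of $\hat\M$ such that:
\begin{enumerate}
\item $\delta$ is a coderivation for $\Delta^\omega$, and $\delta(1)\in F^2\hat\M$;
\item $\delta+\ell_{h(y)}$ is a coderivation for $\Delta_{\sh}$, for some $h\in t\QQ[[t]]$.
\end{enumerate}
\end{cor}

\begin{proof}
These conditions say that $\mathrm{id}+\eta\delta$ belongs to $\Iso_1^{\omega,\omega}(\QQ[\eta]/(\eta^2))$ and has twist $1+\eta h$. They hold for the image of any $(\mu,g)\in\mathfrak{dmr}^\omega$, as $\Gamma_g$ reduces to $1$ modulo $\eta$. The converse and the injectivity follow from Theorem \ref{thm:main}, (b), applied over $\QQ[\eta]/(\eta^2)$ and over $\QQ$.
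\end{proof}

\section{Endomorphisms of Hoffman's algebra}\label{sect:5}

We now take the twist equal to $1$. Over a field, we can then remove the surjectivity hypothesis too.

\subsection{The classification}

Let $\mathsf U(\kk)$ be the set of all $g$ such that $(1,g)\in\DMR^\DR(\kk)$ and $\Gamma_g=1$. For $\lambda\in\kk$, let $[\lambda]$ be the endomorphism of $\hat\M$ which multiplies the part of degree $n$ by $\lambda^n$. For $(c,g,\lambda)\in\kk\times\mathsf U(\kk)\times\kk$, let $\varphi_{c,g,\lambda}$ be the transpose of
$$
\ell_{\exp(cy)}\circ\rho(1,g)\circ[\lambda].
$$
Each of the three factors preserves $\Delta_{\sh}$ and $\Delta_*$, so $\varphi_{c,g,\lambda}$ is an endomorphism of the double algebra $(\hh_\kk,\sh,*)$. It takes $y_1$ to $c+\lambda y_1$.

\begin{thm}\label{thm:end}
(a) The map $(c,g,\lambda)\mapsto\varphi_{c,g,\lambda}$ is a bijection from $\kk\times\mathsf U(\kk)\times\kk^\times$ to the set of automorphisms of $(\hh_\kk,\sh,*)$.

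(b) If $\kk$ is a field, it is a bijection from $\kk\times\mathsf U(\kk)\times\kk$ to the set of all endomorphisms of $(\hh_\kk,\sh,*)$. In particular, an endomorphism is either an automorphism or has image $\kk$.
\end{thm}

\begin{proof}
The image of $y_1$ determines $c$ and $\lambda$. Lemma \ref{lem:Gamma} then determines $g$. This proves injectivity in both cases.

Let $\varphi$ be an endomorphism. Its transpose $\sigma$ belongs to $\Mor^{\DR,\DR}(\kk)$ and has twist $1$. If $\varphi$ is an automorphism, or if $\lambda(\sigma)\in\kk^\times$, then Proposition \ref{prop:DR} gives $\sigma=\ell_{\exp(cy)}\rho(\mu,g)$ with $\Gamma_g=1$. As $\rho(\mu,g)=\rho(1,g)\circ[\mu]$, one has $\varphi=\varphi_{c,g,\mu}$. This proves (a).

Let $\kk$ be a field. By Proposition \ref{prop:y1}, (a), the only case left is $\varphi(y_1)=c\in\kk$. The element $\exp(-cy)\sigma(1)$ is then group-like for both coproducts, and has no term of degree one. By Lemmas \ref{lem:prim} and \ref{lem:Gamma}, it is equal to $g\cdot1$ with $g\in\mathsf U(\kk)$. Replace $\sigma$ by $\rho(1,g)^{-1}\ell_{\exp(-cy)}\sigma$. We then have $\sigma(1)=1$ and $\varphi(y_1)=0$, and we must show that $\sigma=[0]$. This means that $\varphi$ vanishes on the span $\hh_+$ of the nonempty words.

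Suppose that it does not, and let $N$ be the least order of an element of $\varphi(\hh_+)$. One has $N\geq1$ because $\sigma(1)=1$. The linear form $m:=H_N\circ\varphi$ is multiplicative for $*$ and is nonzero on $\hh_+$. It vanishes on $y_1$, and on $\hh_+\sh\hh_+$ by \eqref{eq:ord}.

As an element of $\hat\M$, $m=1+\sum_{j\geq2}m_j$ is thus group-like for $\Delta_*$, and its homogeneous components $m_j$ are primitive for $\Delta_{\sh}$. Let $n\geq2$ be minimal with $m_n\neq0$. Then $m_n\in\pi(\mathfrak p)\otimes\kk$ and
$$
\Delta'_{\sh}(m_{2n})=0,\qquad\Delta'_*(m_{2n})=m_n\otimes m_n\neq0 .
$$
This contradicts Proposition \ref{prop:key}.
\end{proof}

\subsection{Relation with polylogarithms}

The map $\mathrm{Li}$ identifies $\hh_\kk$ with the span of the multiple polylogarithms in one variable $q$. The product $\sh$ becomes the usual product, and $*$ becomes the Hadamard product of the series $\mathrm{Li}(a)/(1-q)$. By Theorem \ref{thm:end}, (a), the linear automorphisms of this space which respect these two products and fix $\mathrm{Li}(y_1)=-\log(1-q)$ are exactly those given by the elements of Racinet's double shuffle group with trivial $\Gamma$-function.

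\end{document}
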